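\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\vc}{\mathrm{vc}}

\title{Kernels for Vertex-Deletion Problems:\\
Singling Out Critical Vertices by Low-Degree Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jansen and de Kroon proved a general kernelization theorem for
\textsc{$\Pi$-free Deletion} parameterized by vertex cover, based on low-rank
adjacencies. From it they derived polynomial kernels for \textsc{Perfect
Deletion} and four other problems. We give a simpler, self-contained proof of the
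theorem and of all five kernels. It rests on one condition: if $G-v$ is
$\Pi$-free and $G$ is not, then some low-degree polynomial in the adjacencies of
a vertex is nonzero at $v$ and at few other vertices outside the cover. The
hypotheses of the general theorem imply this condition in a few lines, and for
each of the five problems the polynomial can be written down. No calculus of
linear dependencies and no classification of the minimal graphs with an
asteroidal triple is needed. Four of the five kernels also become smaller. For
example, the bound for \textsc{Interval Deletion} drops from $\Oh(x^9)$ to
$\Oh(x^5)$ vertices, where $x$ is the size of the cover.
\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{Background}
A kernelization shrinks an instance of a hard problem in polynomial time, keeping
its answer, until its size is bounded in terms of a chosen parameter. For several
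natural vertex-deletion problems the number of deletions is too weak a parameter
for this purpose: deletion to perfect graphs~\cite{HHJKV} and to wheel-free
graphs~\cite{Lok} is W[2]-hard. One then turns to structural parameters. Fix a
set $\Pi$ of graphs, and call a graph \emph{$\Pi$-free} if none of its induced
subgraphs belongs to $\Pi$.

\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\textsc{$\Pi$-free Deletion}\hfill\textbf{Parameter:} $|X|$\\
\textbf{Input:} A triple $(G,X,k)$, where $X$ is a vertex cover of the graph $G$
and $k\in\mathbb{N}$.\\
\textbf{Question:} Can $G$ be made $\Pi$-free by deleting at most $k$ vertices?
\end{minipage}}
\medskip

Fomin, Jansen and Pilipczuk~\cite{FJP} gave polynomial kernels for properties
$\Pi$ in which only a bounded number of adjacencies of each vertex matter. They
left \textsc{Perfect Deletion} open. Jansen and de Kroon~\cite{JK} settled it by
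passing to properties that are \emph{characterized by rank-$c$ adjacencies}.
Their general theorem is Theorem~\ref{thm:main} below. To apply it, one takes a
vertex $v$ of a forbidden subgraph and a set $D$ of vertices whose incidence
vectors sum to that of $v$. One must then search $D$ for vertices that can take
the place of $v$. Most of the work in~\cite{JK} goes into these searches and the
lemmas that support them.

\paragraph{Results}
We prove Theorem~\ref{thm:main} with its original hypotheses and bound, and we
obtain the five kernels of~\cite{JK} with the bounds in Table~\ref{tab}.

\begin{table}[t]
\centering
\begin{tabular}{lcccc}
\hline
Problem & Degree & Weight & Vertices in kernel & Bound in~\cite{JK}\\
\hline
\textsc{Perfect Deletion}        & 4 & 2       & $\Oh(|X|^5)$ & $\Oh(|X|^5)$\\
\textsc{Even-hole-free Deletion} & 2 & 2       & $\Oh(|X|^3)$ & $\Oh(|X|^4)$\\
\textsc{AT-free Deletion}        & 6 & $|X|+2$ & $\Oh(|X|^7)$ & $\Oh(|X|^9)$\\
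\textsc{Interval Deletion}       & 4 & $|X|+2$ & $\Oh(|X|^5)$ & $\Oh(|X|^9)$\\
\textsc{Wheel-free Deletion}     & 3 & 2       & $\Oh(|X|^4)$ & $\Oh(|X|^5)$\\
\hline
\end{tabular}
\caption{Bounds on the degree and weight of our tests, and the resulting
kernels.}
\label{tab}
\end{table}

The idea is to argue on the dual side. Call $v$ \emph{critical} if $G-v$ is
$\Pi$-free and $G$ is not. Rather than analyze every linear dependency that
involves $v$, we exhibit one polynomial, a \emph{test}, that accepts $v$ and few
other vertices. This simplifies the argument in three places.
\begin{itemize}
\item For the general theorem, we need neither the extremal choice of a forbidden
subgraph with the fewest vertices outside the kernel, nor the proposition on
projecting dependencies to subgraphs. The original proof of this part was already
short, so the saving here is the smallest of the three.
\item For \textsc{Perfect Deletion}, the proof in~\cite{JK} uses projected
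incidence vectors, three lemmas on complements, unions and shared adjacencies, an
induction on paths, and a double count over $D$. One polynomial of degree four
replaces all of these. Anti-holes are handled by the substitution $z\mapsto 1+z$.
\item For \textsc{AT-free Deletion} and \textsc{Interval Deletion}, the proof
in~\cite{JK} is a case analysis over K\"ohler's list~\cite{Koh} of forbidden
subgraphs, which consists of 15 small graphs, the long holes, and three more
infinite families. We use only the definition of an asteroidal triple.
\end{itemize}
We rely on two outside results~\cite{CRST,LB}. As in~\cite{JK}, they serve only
to say which $\Pi$ describes perfect graphs and interval graphs. We do not revisit
the lower bound of~\cite{JK} for \textsc{Almost Wheel-free Deletion}.

\paragraph{Related work}
We know of no proof of these results other than that of Jansen and de Kroon. The
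streaming version by Oostveen and van Leeuwen~\cite{OL} reuses it. Several of our
ingredients are inherited. Setting aside disjoint bases of incidence vectors is
due to Agrawal et al.~\cite{AMSZ} and is also the reduction rule of~\cite{JK}. We
apply it to one irrelevant vertex at a time, which is a standard device (see
e.g.~\cite{FSV}). Our test for odd holes measures the same parity as the argument
in~\cite{JK}, and the underlying fact about paths is the one-vertex case of the
Roussel--Rubio lemma~\cite{RR}. The observation about $W_4$ in
Section~\ref{sec:wheel} is from~\cite{JK}. Our test for interval graphs counts
vertices and edges of a path, in the spirit of the vectors of~\cite{AMSZ}.
Replacing a vertex by one that agrees with it on a few adjacencies is the method
of~\cite{FJP}. Low-degree polynomials were developed as a kernelization tool by
Jansen and Pieterse~\cite{JP1,JP2}, and the passage between linear spans and
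separating polynomials appears for constraint satisfaction in~\cite{CJP}.

\paragraph{Organization}
Section~\ref{sec:prelim} fixes notation and states the theorem of Jansen and de
Kroon. Section~\ref{sec:framework} defines tests and proves that theorem.
Section~\ref{sec:using} gives the tests behind Table~\ref{tab}, and
Section~\ref{sec:conclusion} treats combinations of properties.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation}
Graphs are finite and simple, and graph properties are closed under isomorphism.
We write $N(v)$ and $N[v]$ for the open and closed neighborhood of $v$, and
$\vc(G)$ for the vertex cover number. The length of a path or cycle is its number
of edges. A \emph{hole} is an induced cycle of length at least four, and an
\emph{anti-hole} of $G$ is a hole of the complement $\overline G$. Both are called
odd or even according to their length. For $n\ge3$, the \emph{wheel} $W_n$ is a
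chordless cycle of length $n$ together with a center adjacent to all of it. Three
distinct vertices form an \emph{asteroidal triple} (AT) if, for each $q$ among
them, the other two are joined by a path avoiding $N[q]$. It makes no difference
whether one asks for walks, paths or induced paths here.

We use the following two characterizations. A graph is perfect if and only if it
has no odd hole and no odd anti-hole~\cite{CRST}. A graph is an interval graph if
and only if it has no hole and no AT~\cite{LB}.

\paragraph{Parameterized complexity}
A \emph{kernel on $g(x)$ vertices} for \textsc{$\Pi$-free Deletion} is a
polynomial-time algorithm that maps each instance with $|X|=x$ to an equivalent
instance whose graph has at most $g(x)$ vertices. A \emph{solution} for $G$ is a
set $S\subseteq V(G)$ such that $|S|\le k$ and $G-S$ is $\Pi$-free.

\paragraph{The low-rank framework}
Fix $c\in\mathbb{N}$. For a vertex set $U$ and a vertex $u\notin U$, the
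\emph{incidence vector} $\inc^c_U(u)$ over $\F$ is indexed by the pairs $(Q,R)$ of
disjoint subsets of $U$ with $|Q|+|R|\le c$. Its entry at $(Q,R)$ is $1$ exactly
when $u$ is adjacent to all of $R$ and to none of $Q$. The vector has at most
$(2|U|+1)^c$ entries and is determined by $N(u)\cap U$.

\begin{definition}[{\cite[Definition 7]{JK}}]\label{def:rank}
A property $\Pi$ is \emph{characterized by rank-$c$ adjacencies} if it meets this
requirement. Let $X$ be a vertex cover of a graph $H$, let
$D\subseteq V(H)\setminus X$, and let $v$ be a vertex outside $D\cup X$. If
$H-D\in\Pi$ and $\inc^c_X(v)=\sum_{u\in D}\inc^c_X(u)$, then
$H-v-(D\setminus D')\in\Pi$ for some $D'\subseteq D$.
\end{definition}

A member of $\Pi$ is \emph{vertex-minimal} if none of its proper induced subgraphs
is in $\Pi$. The following theorem is proved in Section~\ref{sec:framework}.

\begin{theorem}[{\cite[Theorem 9]{JK}}]\label{thm:main}
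Let $\Pi$ be a graph property and $p\colon\mathbb{N}\to\mathbb{N}$ a
non-decreasing polynomial. Suppose that
\begin{enumerate}
\item[(i)] $\Pi$ is characterized by rank-$c$ adjacencies,
\item[(ii)] no member of $\Pi$ is edgeless, and
\item[(iii)] each vertex-minimal member $H$ of $\Pi$ has at most $p(\vc(H))$
vertices.
\end{enumerate}
Then \textsc{$\Pi$-free Deletion} has a kernel on $\Oh((x+p(x))\,x^c)$ vertices.
\end{theorem}

\section{Framework based on low-degree tests}\label{sec:framework}

From now on $G$ is a graph with vertex cover $X$, and $Y$ denotes the independent
set $V(G)\setminus X$.

\subsection{Tests and critical vertices}

For $a\in V(G)$, let $z_a\colon Y\to\F$ be the function with $z_a(u)=1$ exactly
when $u$ is adjacent to $a$.

\begin{definition}[$c$-test]
A \emph{$c$-test} is a function $f\colon Y\to\F$ given by a polynomial of degree
at most $c$ in the $z_a$. It \emph{accepts} $u$ if $f(u)=1$ and \emph{rejects} $u$
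otherwise. Its \emph{weight} is the number of vertices of $Y$ that it accepts.
\end{definition}

The $c$-tests are exactly the linear functionals of $\inc^c_X$. Indeed, the entry
at $(Q,R)$ is the test $\prod_{a\in Q}(1+z_a)\prod_{a\in R}z_a$. Conversely,
$z_a^2=z_a$, and $z_a=0$ for $a\notin X$, so every monomial of degree at most $c$
is either zero or an entry with $Q=\emptyset$.

\begin{definition}[$(c,r)$-tests]
A vertex $v$ is \emph{critical} in $G$ for $\Pi$ if $G-v$ is $\Pi$-free and $G$ is
not. Let $r\colon\mathbb{N}\to\mathbb{N}$ be a non-decreasing polynomial. We say
that $\Pi$ \emph{has $(c,r)$-tests} if, for all $G$ and $X$, every critical vertex
in $Y$ is accepted by a $c$-test of weight at most $r(|X|)$.
\end{definition}

The tests only have to exist. The algorithm never computes them.

\subsection{A kernelization from tests}

\begin{theorem}\label{thm:tests}
If $\Pi$ has $(c,r)$-tests and no edgeless member, then \textsc{$\Pi$-free
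Deletion} has a kernel on $\Oh((x+r(x))\,x^c)$ vertices.
\end{theorem}

\begin{proof}
Let $x=|X|$. If $k\ge x$, then $X$ is a solution and we output a fixed
yes-instance. Otherwise put $\ell=k+r(x)$ and $d=(2x+1)^c$, and apply the
following rule as long as $|Y|>\ell d$.
\begin{quote}
Starting from $Y$, set aside $\ell$ sets one after another, each of whose vectors
$\inc^c_X$ form a basis for the span of the vectors not yet set aside. Choose a
vertex $v\in Y$ outside these sets and delete it from $G$.
\end{quote}
Each basis has at most $d$ elements, so $v$ exists. By Gaussian elimination the
whole process takes polynomial time, and it leaves at most $x+\ell d$ vertices.

We check that one application preserves the answer. Each of the $\ell$ bases spans
the vector of $v$. Hence a $c$-test that accepts $v$ also accepts a vertex of each
basis, and has weight greater than $\ell$. Suppose that a solution $S$ for $G-v$
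is not a solution for $G$. Then $v$ is critical in $G-S$, which has the vertex
cover $X\setminus S$. So in $G-S$ a $c$-test of weight at most $r(x)$ accepts $v$.
In $G$ the same polynomial has weight at most $r(x)+|S|\le\ell$, a contradiction.
Conversely, if $S$ is a solution for $G$, then $S\setminus\{v\}$ is one for $G-v$.
\end{proof}

\subsection{Low-rank adjacencies give tests}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:tests} it suffices to show that $\Pi$ has $(c,p)$-tests. Let
$v\in Y$ be critical, let $G[F]$ be any vertex-minimal member of $\Pi$ in $G$, and
put $U=F\cap X$. Then $v\in F$, and $|F|\le p(|X|)$ by~(iii). If
$\inc^c_U(v)=\sum_{u\in D}\inc^c_U(u)$ for some $D\subseteq Y\setminus F$,
then~(i), applied to $G[F\cup D]$ with vertex cover $U$, shows that $G-v$ is not
$\Pi$-free. So $\inc^c_U(v)$ lies outside the span of the vectors of
$Y\setminus F$, and some linear functional is $1$ on it and $0$ on that span. This
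is a $c$-test of weight at most $|F|$ that accepts $v$.
\end{proof}

\section{Using the framework}\label{sec:using}

None of the five properties below has an edgeless member. By
Theorem~\ref{thm:tests}, each kernel therefore follows once the stated tests are
found. We need one piece of terminology. Let $P=(w_0,\dots,w_n)$ be an induced
path and $u$ a vertex outside it. A \emph{gap} of $u$ is a subpath of $P$ between
two consecutive neighbors of $u$ on $P$. A gap of length $g\ge2$ forms, together
with $u$, a hole of length $g+2$. When $P$ is fixed we write $z_i$ for $z_{w_i}$.

\subsection{Perfect Deletion}

\begin{theorem}\label{thm:perfect}
The property of having an odd hole or an odd anti-hole has $(4,2)$-tests. Hence
\textsc{Perfect Deletion} has a kernel on $\Oh(x^5)$ vertices.
\end{theorem}

\begin{proof}
A critical vertex $v\in Y$ lies on an odd hole or an odd anti-hole $C$. Suppose
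first that $C$ is a hole. Then $C-v$ is an induced path $P=(w_0,\dots,w_n)$ with
$n\ge3$ odd, and the test
\[
  f=z_0\,z_n\Bigl(1+\sum_{i=1}^{n}z_{i-1}z_i\Bigr)
\]
accepts $v$. Let $u\ne v$ be adjacent to $w_0$ and $w_n$, so that $u$ is not on
$C$. The gaps of $u$ partition the $n$ edges of $P$, so an odd number of them have
odd length. All of these have length one, since $G-v$ has no odd hole. The sum in
$f$ counts the gaps of length one, so $f(u)=0$. Thus $f$ accepts only $v$.

If $C$ is an anti-hole, apply the same count in $\overline G$, which is possible
because it did not use the vertex cover. For vertices outside $P$, complementation
replaces each $z_i$ by $1+z_i$. After this substitution $f$ accepts $v$ and
rejects every vertex outside $C$. The independent set $Y$ contains at most two
vertices of an anti-hole, so the weight is at most two.
\end{proof}

Although the kernel does not need it, the same test recovers the replacement
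statement of~\cite[Section 4.1]{JK}. Suppose that $v\in Y$ lies on an odd hole or
anti-hole $C$ of any graph, and that $\inc^4_X(v)$ is the sum of the vectors of a
set $D\subseteq Y\setminus V(C)$. By linearity the test accepts some $u\in D$, and
by the count above $V(C-v)\cup\{u\}$ then contains an odd hole or anti-hole.

For even holes a single monomial suffices.

\begin{lemma}\label{lem:square}
If $v\in Y$ has two nonadjacent neighbors and $G-v$ has no hole of length four,
then a $2$-test of weight at most two accepts $v$.
\end{lemma}

\begin{proof}
Let $a,b$ be these neighbors and take $z_az_b$. If this test accepted two vertices
$u,u'\in Y\setminus\{v\}$, then $(a,u,b,u')$ would be a hole of $G-v$.
\end{proof}

A vertex that is critical for the property of having an even hole lies on a hole,
so the lemma applies to it.

\begin{corollary}
The property of having an even hole has $(2,2)$-tests. Hence
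\textsc{Even-hole-free Deletion} has a kernel on $\Oh(x^3)$ vertices.
\end{corollary}

\subsection{AT-free Deletion}

We first treat a vertex of the triple itself. The lemma is used here with $m=3$,
and for interval graphs with $m=1$.

\begin{lemma}\label{lem:terminal}
Let $m\ge1$ and let $v\in Y$ belong to an AT of $G$. If $G-v$ has no AT and no
hole of length at least $m+3$, then an $(m+3)$-test of weight at most $|X|+2$
accepts $v$.
\end{lemma}

\begin{proof}
Let $\{v,a,b\}$ be the triple, and let $P=(w_0,\dots,w_n)$ be an induced path from
$a$ to $b$ avoiding $N[v]$. Take a path from $v$ to $a$ avoiding $N[b]$ and a path
from $v$ to $b$ avoiding $N[a]$, and let $a'$ and $b'$ be their second vertices.
With the convention $z_i=0$ for $i>n$, the test
\[
  f=z_{a'}\,z_{b'}\Bigl(1+\sum_{i=0}^{n}z_i\,(1+z_{i+1})\cdots(1+z_{i+m})\Bigr)
\]
accepts $v$. The path $P$ has at most $|X|+1$ vertices in $Y$. So it suffices to
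show that $f$ rejects every $u\in Y\setminus\{v\}$ that lies outside $P$ and is
adjacent to $a'$ and $b'$.

Such a vertex $u$ has a neighbor on $P$. Otherwise $P$ avoids $N[u]$ and
$u\notin N[a]\cup N[b]$, and putting $u$ in place of $v$ on the other two paths
shows that $\{u,a,b\}$ is an AT of $G-v$. The sum in $f(u)$ thus has one nonzero
term for the last neighbor of $u$ on $P$, and one for each gap longer than $m$.
Such a gap would give a hole of length at least $m+3$ in $G-v$. Hence the sum is
$1$ and $f(u)=0$.
\end{proof}

\begin{theorem}
The property of having an AT has $(6,x+2)$-tests. Hence \textsc{AT-free Deletion}
has a kernel on $\Oh(x^7)$ vertices.
\end{theorem}

\begin{proof}
Let $v\in Y$ be critical and let $T$ be an AT of $G$. The graph $G-v$ has no hole
of length at least six, since the first, third and fifth vertex of such a hole
form an AT. So if $v\in T$, Lemma~\ref{lem:terminal} applies with $m=3$.

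Now let $v\notin T$, and fix three induced paths that witness $T$. For each
$t\in T$ that is an end of one of these paths through $v$, pick one such path. Let
$P_t$ be its segment from $t$ up to but excluding $v$, and let $t'$ be the last
vertex of $P_t$. The segment $P_t$ avoids the closed neighborhoods of both other
vertices of $T$. For the far end of the path this holds because the path is
induced, and for the third vertex by the choice of the path.

Let $W$ consist of $T$ and the vertices $t'$, so that $|W|\le6$. The test
\[
  f=\prod_{a\in W\cap N(v)}z_a\prod_{a\in W\setminus N(v)}(1+z_a)
\]
accepts $v$. Suppose it also accepts some $u\ne v$. Consider a witnessing path
through $v$, say from $s$ to $t$ avoiding $N[q]$. Like $v$, the vertex $u$ is
adjacent to $s'$ and $t'$ but not to $q$. Also $u\ne q$, because $s'\notin N[q]$.
So $P_s$, $u$ and $P_t$ form a walk from $s$ to $t$ in $G-v$ that avoids $N[q]$.
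Rerouting each witnessing path through $v$ in this way shows that $T$ is an AT of
$G-v$, a contradiction. Thus $f$ has weight one.
\end{proof}

\subsection{Interval Deletion}

\begin{theorem}
The property of having a hole or an AT has $(4,x+2)$-tests. Hence \textsc{Interval
Deletion} has a kernel on $\Oh(x^5)$ vertices.
\end{theorem}

\begin{proof}
Let $v\in Y$ be critical. If $v$ has two nonadjacent neighbors, use
Lemma~\ref{lem:square}. Otherwise $v$ lies on no hole and in the interior of no
induced path. Then $G$ has no hole, so it has an AT. This triple contains $v$, or
else three induced paths witnessing it would lie in $G-v$. Now use
Lemma~\ref{lem:terminal} with $m=1$.
\end{proof}

\subsection{Wheel-free Deletion}\label{sec:wheel}

\begin{theorem}
The property of having an induced wheel has $(3,2)$-tests. Hence
\textsc{Wheel-free Deletion} has a kernel on $\Oh(x^4)$ vertices.
\end{theorem}

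\begin{proof}
A critical vertex $v\in Y$ lies in an induced wheel, so it has distinct neighbors
$a,b,h$ with $h$ adjacent to $a$ and $b$. (If $v$ is the center, take three
consecutive vertices of the cycle. Otherwise take the three neighbors of $v$ in
the wheel.) The test $z_az_bz_h$ accepts $v$. Suppose it accepts two more vertices
$u,u'\in Y$. If $a$ and $b$ are adjacent, then $\{a,b,h,u\}$ induces $W_3$. If
not, then $\{a,u,b,u',h\}$ induces $W_4$. Either way $G-v$ has an induced wheel, a
contradiction.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The kernelization theorem for low-rank adjacencies and its five applications all
come down to singling out a critical vertex by a polynomial. This condition also
combines well. A vertex that is critical for $\Pi\cup\Pi'$ is critical for $\Pi$
or for $\Pi'$, which gives the following.

\begin{corollary}
If $\Pi$ has $(c,r)$-tests and $\Pi'$ has $(c',r')$-tests, then $\Pi\cup\Pi'$ has
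$(\max(c,c'),\,r+r')$-tests. In particular, \textsc{$\Pi$-free Deletion} has a
polynomial kernel whenever $\Pi$ is a finite union of properties that appear in
Section~\ref{sec:using} or satisfy the hypotheses of Theorem~\ref{thm:main}.
\end{corollary}

Jansen and de Kroon asked whether the exponents of their five kernels are tight.
By Table~\ref{tab}, four of them are not. We do not know whether \textsc{Perfect
Deletion} has a kernel on $\Oh(x^4)$ vertices.

\end{document}
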